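\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\title{Narrow sequences and two-sided coverings of Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}
\subjclass[2020]{Primary: 22A05, Secondary: 03E15, 54H11, 46B04}
\keywords{Roelcke precompactness, Strongly non-locally compact groups, o-bounded groups, Affine isometric actions}

\begin{abstract}
We show that every non-compact, Roelcke precompact Polish group $G$ has a neighbourhood basis $(V_n)$ at the identity such that $G\neq\bigcup_nF_nV_nE_n$ for all finite sets $F_n,E_n\subseteq G$. This answers a question of Rosendal. Among all Polish groups, such a basis exists exactly in those that are strongly non-locally compact in the sense of Solecki. We also characterise the other coverings by translates and prove, in particular, that every o-bounded Polish group is locally compact.
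\end{abstract}

\maketitle
\tableofcontents

\section{Coverings of Polish groups by translates}
Compactness of a Polish group can be read off from the way the group is covered by translates of small open sets. By the following theorem of S. Solecki \cite{solecki1} and V. Uspenski\u\i{} \cite{uspenskii}, one may even translate on both sides.

\begin{thm}\label{SU}
A Polish group $G$ is compact if and only if every open $V\ni1$ satisfies $G=FVF$ for some finite $F\subseteq G$.
\end{thm}

C. Rosendal \cite{rosendal} studied the corresponding problem in which $V$ is replaced by a \emph{basis}, by which we shall always mean a decreasing sequence $(V_n)$ of open sets forming a neighbourhood basis at $1$. A basis whose translates cannot cover the group is thought of as \emph{narrow}, and it gives rise to isometric actions in which one group element displaces infinitely many prescribed sets at once.

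Rosendal has two principal results on narrow sequences. The first \cite[Theorem 1.6]{rosendal} says that an oligomorphic closed subgroup $G$ of $S_\infty$ has a basis with $G\neq\bigcup_nF_nV_nE_n$ for all finite $F_n,E_n\subseteq G$. The second \cite[Theorem 1.7]{rosendal} concerns the much larger class of non-compact groups that are \emph{Roelcke precompact}, meaning that every open $V\ni1$ satisfies $G=VFV$ for some finite $F$. Its conclusion is weaker, as each $E_n$ has to be a single point. He asks at the end of \cite[Section 3.4]{rosendal} whether this restriction can be removed. Our main result, which contains both theorems, shows that it can.

\begin{thm}\label{main}
Let $G$ be a non-compact, Roelcke precompact Polish group. Then every basis $(V_n)$ with $V_0$ sufficiently small satisfies
$$
G\neq\bigcup_nF_nV_nE_n
$$
for all finite sets $F_n,E_n\subseteq G$.

Consequently, there are $\eps_n>0$ and a continuous affine isometric action of $G$ on a separable Banach space $X$ such that, given any compact sets $C_n\subseteq X$, some $g\in G$ has ${\rm dist}(gC_n,C_n)>\eps_n$ for every $n$.
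\end{thm}

The proof has two parts, and the first of them determines exactly which Polish groups satisfy the conclusion. As in \cite{rosendal}, call $G$ \emph{feebly locally compact} if there is an open $U\ni1$ such that every open $V\ni1$ satisfies $U\subseteq FVF$ for some finite $F$. The remaining groups are Solecki's \emph{strongly non-locally compact} groups \cite{solecki2}.

\begin{thm}\label{two-sided}
For a Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is strongly non-locally compact,
\item some basis satisfies $G\neq\bigcup_nF_nV_nE_n$ for all finite $F_n,E_n\subseteq G$,
\item there is an open $V\ni1$ such that every basis with $V_0\subseteq V$ is as in (2).
\end{enumerate}
\end{thm}

Apart from the oligomorphic groups, (2) was known for non-locally compact groups with a compatible two-sided invariant metric \cite[Proposition 3.5]{rosendal}.

The second part is a new characterisation of compactness. Feeble local compactness is strictly weaker than local compactness \cite[Theorem 1.5]{rosendal}, so the local version of Theorem \ref{SU} is false. However, M. Malicki \cite{malicki} proved strong non-local compactness for several Roelcke precompact groups, among them the oligomorphic groups and the unitary group of $\ell_2$. We prove it for all the non-compact ones.

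\begin{thm}\label{compact}
A Polish group is compact if and only if it is both Roelcke precompact and feebly locally compact.
\end{thm}

The method behind Theorem \ref{two-sided} also settles the one-sided problem. A group is \emph{o-bounded}, or \emph{Menger bounded}, if for all open $V_n\ni1$ there are finite $F_n$ with $G=\bigcup_nF_nV_n$. T. Banakh showed that o-bounded Polish groups are locally compact under additional hypotheses, such as Weil completeness (see \cite{banakh1,banakh2} and \cite[Proposition 3.4]{rosendal}). The general case is \cite[Problem 3.3]{rosendal}.

\begin{thm}\label{o-bounded}
A Polish group is o-bounded if and only if it is locally compact.
\end{thm}

Finally, we treat the coverings in which a single translate is allowed on one or both sides. For these, \cite{rosendal} gives several sufficient conditions for narrowness. Here too the only obstruction turns out to be a local one.

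\begin{thm}\label{single}
Let $G$ be a Polish group.
\begin{enumerate}
\item Every basis admits finite $F_n\subseteq G$ and $h_n\in G$ with $G=\bigcup_nF_nV_nh_n$ if and only if there is an open $U\ni1$ such that every open $V\ni1$ satisfies $U\subseteq FVh$ for some finite $F\subseteq G$ and $h\in G$.
\item Every basis admits $f_n,h_n\in G$ with $G=\bigcup_nf_nV_nh_n$ if and only if there is a $U$ as in (1) for which $|F|$ can be bounded independently of $V$.
\end{enumerate}
\end{thm}

Sections \ref{metrics} and \ref{separation} fix notation and prove a combinatorial lemma used throughout. Section \ref{narrow} contains the proofs of Theorems \ref{two-sided}, \ref{o-bounded} and \ref{single}. Section \ref{roelcke} is devoted to Theorem \ref{compact} and ends with the deduction of Theorem \ref{main}. Numbered references to \cite{rosendal} follow the arXiv version.

\subsection{Metrics and translates}\label{metrics}
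From now on, $G$ is a Polish group and $d\leqslant1$ is a compatible left-invariant metric on $G$. Recall that
$$
D(g,h)=d(g,h)+d(g\inv,h\inv)
$$
is a compatible complete metric. In particular, if a neighbourhood of $1$ is totally bounded for $d$, then $G$ is locally compact.

Put $\norm g=d(g,1)$ and $B(\eps)=\{g\mid\norm g<\eps\}$. The distance between two sets is the infimum of the distances between their points. By left-invariance, $d(ghx,x)\leqslant d(gx,x)+d(hx,x)$ and
\begin{equation}\label{dictionary}
g\in FB(\eps)E\iff d(gE\inv,F)<\eps.
\end{equation}
A sequence is \emph{$\eps$-separated} if any two of its terms are at distance at least $\eps$. A set that is not covered by finitely many left translates of $B(\eps)$ contains an infinite $\eps$-separated sequence. If it is not covered by $k$ of them, it contains one of length $k$.

In each of Theorems \ref{two-sided}, \ref{o-bounded} and \ref{single}, the local covering property easily implies the global one. Indeed, write $G=\bigcup_mg_mU$, where $U$ is the given neighbourhood, relatively compact in the case of Theorem \ref{o-bounded}. Then cover $g_mU$ by translates of $V_m$ of the permitted kind. For Theorem \ref{single} (2), with the bound $|F|\leqslant k$, cover $g_mU$ by one translate of each $V_n$ with $mk\leqslant n<(m+1)k$. So we need only construct narrow sequences when the local property fails.

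\subsection{A separation lemma}\label{separation}
The next lemma is a relative of P. M. Neumann's separation lemma \cite{neumann}, a metric version of which is due to G. Conant and J. Hanson \cite{conant}. What matters for us is that the separating element is a word of length two, however many points are to be moved, and that it roughly preserves separations that have already been achieved.

\begin{lemma}\label{ramsey}
For every $r$ there is an $R(r)$ with the following property. Let $(v_k)$ be a sequence in $G$ of length at least $R(r)$. Consider finitely many triples $(x_i,C_i,t_i)$, where $x_i\in G$, $C_i\subseteq G$, $t_i\geqslant0$ and $\sum_i|C_i|\leqslant r$. Suppose that, for each $i$, either
\begin{itemize}
\item[(i)] $d(x_i,C_i)\geqslant3t_i$, or
\item[(ii)] $(v_kx_i)_k$ is $2t_i$-separated.
\end{itemize}
Then there are $k<l$ such that $w=v_k\inv v_l$ satisfies $d(wx_i,C_i)\geqslant t_i$ and $d(w\inv x_i,C_i)\geqslant t_i$ for all $i$.
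\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $R(r)$ so that any colouring of the pairs from a set of this size by $2r$ colours has a monochromatic triangle. If the conclusion fails, then for all $k<l$ there are $i$ and $y\in C_i$ with
$$
d(v_lx_i,v_ky)<t_i\qquad\text{or}\qquad d(v_kx_i,v_ly)<t_i.
$$
Colour $\{k,l\}$ by $i$, $y$ and the alternative that holds. Let $a,b,c$ be the three terms of $(v_k)$ in a monochromatic triangle, listed by increasing index for the first alternative and by decreasing index for the second. Then
$$
d(bx_i,ay)<t_i,\qquad d(cx_i,ay)<t_i,\qquad d(cx_i,by)<t_i.
$$
Hence $d(bx_i,cx_i)<2t_i$ and $d(x_i,y)=d(bx_i,by)<3t_i$, so both (i) and (ii) fail.
\end{proof}

\section{Narrow sequences in general Polish groups}\label{narrow}

\subsection{Construction}
We shall obtain an element avoiding a sequence of translates as an infinite product. The difficulty is one of circularity. For the product to converge, each factor must be small relative to its predecessors. A small factor can only deal with the translates of $V_n$ for large $n$, and its predecessor must know in advance how large. We break the circle by multiplying alternately on the right and on the left, so that the size of a factor can be fixed before the preceding one is chosen. This resembles the way two o-bounded groups can have a product that is not o-bounded (see \cite{tsaban}).

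Fix numbers $\eps_n>0$.

\begin{defi}
Let $A_n\subseteq G$ be finite. A set $W\subseteq G$ \emph{scatters} $(A_n)_{n\geqslant L}$ if, for every $N$, there is an infinite sequence $(v_k)$ in $W$ such that $(v_kx)_k$ is $12\eps_n$-separated whenever $L\leqslant n<N$ and $x\in A_n$.
\end{defi}

\begin{prop}\label{alternate}
Suppose that $G$ scatters $(A_n)_{n\geqslant0}$. Suppose also that for every open $W\ni1$ there is an $L$ such that, for each $w\in G$, the set $W$ scatters at least one of $(wA_n)_{n\geqslant L}$ and $(w\inv A_n)_{n\geqslant L}$. Then, for any finite sets $C_n\subseteq G$, there is a $g\in G$ with $d(gA_n,C_n)\geqslant\eps_n$ for all $n$.
\end{prop}

\begin{proof}
We define open sets $W_j\ni1$, elements $w_j\in W_j\inv W_j$ and integers $0=L_0<L_1<\ldots$. Put $g_0=1$ and
\begin{align*}
g_{j+1}&=g_jw_j,& P_j&=w_0w_2\cdots w_j&&\text{for even }j,\\
g_{j+1}&=w_jg_j,& P_j&=w_j\cdots w_3w_1&&\text{for odd }j.
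\end{align*}
The following conditions will hold.
\begin{itemize}
\item[(a)] $W_j$ scatters $(A_n)_{n\geqslant L_j}$ if $j$ is even, and $(g_jA_n)_{n\geqslant L_j}$ if $j$ is odd.
\item[(b)] $d(g_{j+1}A_n,C_n)\geqslant6\eps_n$ for $L_j\leqslant n<L_{j+1}$.
\item[(c)] If $j\geqslant1$, then $d(g_{j+1}A_n,C_n)\geqslant2\eps_n$ for $L_{j-1}\leqslant n<L_j$.
\item[(d)] If $j\geqslant2$, then $D(P_j,P_{j-2})\leqslant2^{-j}$, and $d(w_jx,x)\leqslant2^{-j}\eps_n$ for $n<L_{j-1}$ and $x\in A_n\cup C_n$.
\end{itemize}

Start with $W_0=G$. At step $j$, we are given $W_j$, $L_j$ and $w_0,\ldots,w_{j-1}$, and (a) holds for $j$. First choose $W_{j+1}$ so small that (d) will hold for $j+1$, whichever $w_{j+1}\in W_{j+1}\inv W_{j+1}$ is used. This choice depends on $P_{j-1}$ and $L_j$, but not on $w_j$. Next let $L_{j+1}>L_j$ be as in the hypothesis, applied to $W_{j+1}$ if $j$ is odd and to $g_j\inv W_{j+1}g_j$ if $j$ is even.

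Now take the sequence in $W_j$ provided by (a) for $N=L_{j+1}$. Put $t_n=6\eps_n$ for $L_j\leqslant n<L_{j+1}$ and, if $j\geqslant1$, put $t_n=2\eps_n$ for $L_{j-1}\leqslant n<L_j$. For these $n$ and for $x\in A_n$, consider the triples
$$
(x,\,g_j\inv C_n,\,t_n)\quad\text{if $j$ is even},\qquad(g_jx,\,C_n,\,t_n)\quad\text{if $j$ is odd}.
$$
Those with $n\geqslant L_j$ satisfy (ii) of Lemma \ref{ramsey}. The others satisfy (i), by (b) for $j-1$. So we obtain $w\in W_j\inv W_j$ such that (b) and (c) hold both for $w_j=w$ and for $w_j=w\inv$.

If $j$ is odd, let $w_j=w$. Then (a) holds for $j+1$ by the hypothesis, applied to the identity element. If $j$ is even, choose $w_j\in\{w,w\inv\}$ so that $g_j\inv W_{j+1}g_j$ scatters $(w_jA_n)_{n\geqslant L_{j+1}}$. By left-invariance, $W_{j+1}$ then scatters $(g_jw_jA_n)_{n\geqslant L_{j+1}}$, which is (a) for $j+1$. This completes step $j$.

By (d), both $(P_{2j})$ and $(P_{2j+1})$ converge, and hence $g_{2j+2}=P_{2j+1}P_{2j}$ converges to some $g\in G$. Let $L_j\leqslant n<L_{j+1}$, $x\in A_n$ and $y\in C_n$. By (c), $d(g_{j+2}x,y)\geqslant2\eps_n$. For $i\geqslant j+2$, condition (d) gives
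$$
|d(g_{i+1}x,y)-d(g_ix,y)|\leqslant\max\{d(w_ix,x),d(w_iy,y)\}\leqslant2^{-i}\eps_n.
$$
Therefore $d(gx,y)\geqslant\eps_n$.
\end{proof}

\subsection{Translates by finite sets}

\begin{proof}[Proof of Theorem \ref{two-sided}]
Only (1)$\Rightarrow$(3) remains. For each open $W\ni1$, choose $\delta(W)>0$ such that $W\not\subseteq FB(\delta(W))E$ for all finite $F,E$. Given a finite $A\subseteq G$, we can use (\ref{dictionary}) to choose successively $v_l\in W$ with
$$
d\big(v_lA,\;v_0A\cup\ldots\cup v_{l-1}A\big)\geqslant\delta(W).
$$
Then $(v_kx)_k$ is $\delta(W)$-separated for every $x\in A$.

Let $V=B(\delta(G)/12)$ and let $(V_n)$ be a basis with $V_0\subseteq V$. Choose $\eps_n\to0$ with $V_n\subseteq B(\eps_n)$ and $12\eps_n\leqslant\delta(G)$. If $12\eps_n\leqslant\delta(W)$ for all $n\geqslant L$, then $W$ scatters every sequence $(A_n)_{n\geqslant L}$ of finite sets. So Proposition \ref{alternate} applies to $A_n=E_n\inv$ and $C_n=F_n$. By (\ref{dictionary}), it yields an element outside $\bigcup_nF_nV_nE_n$.
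\end{proof}

The freedom to replace $w$ by $w\inv$ was included in Proposition \ref{alternate} for the sake of the next proof.

\begin{proof}[Proof of Theorem \ref{o-bounded}]
Suppose $G$ is not locally compact. For each open $W\ni1$, choose $\eta=\eta(W)>0$ such that $B(\eta)\subseteq W$ and $W\not\subseteq FB(\eta)$ for all finite $F$. For any $w\in G$, one of $Ww$ and $Ww\inv$ contains an infinite $\eta$-separated sequence. Otherwise both would lie in $FB(\eta)$ for some finite $F$, and then
$$
W\subseteq FB(\eta)w\inv\subseteq FWw\inv\subseteq F^2B(\eta).
$$
Thus, if $\eps_n\to0$ and $12\eps_n\leqslant\eta(G)$, Proposition \ref{alternate} applies to $A_n=\{1\}$. It shows that $G\neq\bigcup_nF_nB(\eps_n)$ for all finite $F_n$.
\end{proof}

\subsection{Translates by single elements}
Any sequence of neighbourhoods of $1$ can be shrunk to a basis. So, in the next two proofs, it suffices to find suitable balls $B(\eps_n)$.

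\begin{proof}[Proof of Theorem \ref{single} (1)]
Suppose there is no such $U$. Then there are $\delta_n>0$ such that every set $B(2^{-n})x$ contains an infinite $\delta_n$-separated sequence. Put $\eps_n=3^{-n}\delta_n/24$.

We claim that for $L\leqslant N$, points $x_n\in G$ and a finite $C\subseteq G$, some $u\in B(2^{2-L})$ satisfies
$$
d(ux_n,C)\geqslant3^{L-n}\delta_n/2\qquad\text{for }L\leqslant n<N.
$$
We argue by downward induction on $L$, taking $u=1$ for $L=N$. Let $u'$ work for $L+1$ and choose $v_k\in B(2^{-L})$ such that $(v_ku'x_L)_k$ is $\delta_L$-separated. The triple $(u'x_n,C,3^{L-n}\delta_n/2)$ satisfies (ii) of Lemma \ref{ramsey} if $n=L$, and (i) if $L<n<N$. The lemma gives $w\in B(2^{1-L})$, and $u=wu'$ works for $L$.

Apply the claim repeatedly, each time letting $C$ consist of the previous images of $x_L,\ldots,x_{N-1}$. This shows that $B(2^{2-L})$ scatters every sequence $(\{x_n\})_{n\geqslant L}$ of singletons. So Proposition \ref{alternate} applies to $A_n=\{h_n\inv\}$ and $C_n=F_n$, whence $G\neq\bigcup_nF_nB(\eps_n)h_n$.
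\end{proof}

In the second part, only finite separated sequences are available. We use a product measure, which plays the role that Haar measure has in \cite[Proposition 3.1]{rosendal}.

\begin{proof}[Proof of Theorem \ref{single} (2)]
Suppose there is no such $U$. Then, for every open $W\ni1$ and every $k$, there is a $\delta>0$ such that every set $Wx$ contains a $\delta$-separated sequence of length $k$.

\begin{claim}
For every open $W\ni1$ and all $m,r$, there is a $\delta>0$ such that, whenever $|A|\leqslant m$ and $|C|\leqslant r$, some $u\in W$ satisfies $d(uA,C)\geqslant\delta$.
\end{claim}

This is trivial for $m=0$. For $m\geqslant1$, choose a symmetric open $W_1\ni1$ with $W_1^3\subseteq W$. Take $\delta$ so small that $3\delta$ works for $(W_1,m-1,r)$ and every $W_1x$ contains a $2\delta$-separated sequence of length $R(mr)$. Given $x\in A$, pick $u'\in W_1$ with $d(u'(A\setminus\{x\}),C)\geqslant3\delta$. Apply Lemma \ref{ramsey} to such a sequence in $W_1u'x$ and the triples $(u'a,C,\delta)$, $a\in A$. It gives $w\in W_1^2$, and $u=wu'$ proves the claim.

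Put $k_n=2^{n+2}$ and $m_n=\prod_{i<n}k_i$. Applying the claim $k_n$ times with $r=m_nk_n$, we find $\eps_n>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $1\leqslant|A|\leqslant m_n$, there is a set $S\subseteq B(2^{-n})$ of size $k_n$ such that $(sx)_{s\in S}$ is $3\eps_n$-separated for every $x\in A$.
\end{itemize}

Let $f_n,h_n\in G$ be given. We define $L_0=0<L_1=1<L_2<\ldots$ and finite sets $S_n$. Suppose $L_{j+1}$ is known. For $L_j\leqslant n<L_{j+1}$, put $z_n=h_n\inv$ if $j$ is even and $z_n=f_n$ if $j$ is odd. For these $n$, successively let $S_n$ be given by $(*)$ for $A=S_{n-1}\cdots S_{L_j}z_n$, and set
$$
T_j=S_{L_{j+1}-1}\cdots S_{L_j+1}S_{L_j}\subseteq B(2^{1-L_j}).
$$
Let $K_j$ be the finite set $T_0T_2\cdots T_j$ or $T_1T_3\cdots T_j$, according to the parity of $j$. Choose $L_{j+2}>L_{j+1}$ so large that every $w\in B(2^{1-L_{j+2}})$ satisfies
$$
D(pw,p)\leqslant2^{-j}\ \text{ for }p\in K_j,\qquad d(wz_n,z_n)\leqslant2^{-j-2}\eps_n\ \text{ for }n<L_{j+1}.
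$$

For $s\in\prod_nS_n$, write $t_j=s_{L_{j+1}-1}\cdots s_{L_j}$. The products
$$
u(s)=t_0t_2t_4\cdots,\qquad v(s)=t_1t_3t_5\cdots
$$
converge uniformly, and so are continuous in $s$. Fix $n$ with $L_j\leqslant n<L_{j+1}$ and suppose that $j$ is even. Let $s_n$ vary while the other coordinates are kept fixed. Then $v(s)$ does not change, and the $k_n$ points $t_0t_2\cdots t_jz_n$ are $3\eps_n$-separated. Each is within $\eps_n/2$ of the corresponding $u(s)z_n$. So at most one value of $s_n$ gives
$$
d\big(u(s)h_n\inv,v(s)f_n\big)<\eps_n.
$$
The same holds for odd $j$, with the roles of $u$ and $v$ exchanged. For the product of the uniform measures on the $S_n$, this inequality thus has probability at most $1/k_n$. As $\sum_n1/k_n<1$, there is an $s$ for which it fails for all $n$. Then $v(s)\inv u(s)\notin\bigcup_nf_nB(\eps_n)h_n$.
\end{proof}

The following example shows that the conclusion of Theorem \ref{main} is not a formal consequence of the conclusion of \cite[Theorem 1.7]{rosendal}.

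\begin{exa}
Let $\Gamma$ be the free group on $a_1,\ldots,a_4$, with word length $|\cdot|$. Let $Z$ be the Banach space of all $\zeta\colon\Gamma\times\N\to\R$ with
$$
\norm\zeta_Z=\sum_{x,i}2^{-|x|}|\zeta(x,i)|<\infty.
$$
The group $\Gamma$ acts on $Z$ by left translation in the first variable, and we put $G=\Gamma\ltimes Z$. At most one $a_j$ shortens a given word, so
$$
\sum_j\norm{a_j\cdot\zeta}_Z\leqslant\big(2+\tfrac32\big)\norm\zeta_Z.
$$
Hence each $\zeta$ has $\norm{\gamma\cdot\zeta}_Z\leqslant(7/8)^n\norm\zeta_Z$ for some $\gamma$ of length $n$. Thus the unit ball of $Z$ is covered by finitely many conjugates of any neighbourhood of $1$, and $G$ is feebly locally compact.

On the other hand, let $U$ contain the closed ball of radius $r$ in $Z$, and let $V$ be the open ball of that radius. Every conjugate $hUh\inv$ contains the functions $r\chi_{\{(1,i)\}}$, $i\in\N$, which are at distance $2r$ from each other. No left translate of $V$ contains two of them, so $U\not\subseteq FVh$ for finite $F$. By Theorem \ref{single}, $G$ has a basis with no covering of the form $\bigcup_nF_nV_nh_n$, although every basis has a covering of the form $\bigcup_nF_nV_nE_n$.
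\end{exa}

\section{Roelcke precompact groups}\label{roelcke}
To prove Theorem \ref{compact}, we attach to each $y\in G$ a submeasure $\mu_y$ on the set of sequences in $G$. It records how far $y$ must be moved in order to push the given sequences off to infinity. Feeble local compactness provides a finite set $T$ such that a set which is small for $\mu_y$ is much smaller for some $\mu_{yt}$, $t\in T$. Making one $t$ work for a whole family of sets requires taking unions of $|T|$ of them. Roelcke precompactness shows that, for a suitable family, these unions cost almost nothing. The step from $y$ to $yt$ can therefore be repeated indefinitely, and this leads to a contradiction.

Our use of ultrapowers and of the left completion is guided by the model-theoretic view of these groups developed by I. Ben Yaacov and T. Tsankov \cite{BT}, but no model theory is needed. Throughout the section, $Q_0\subseteq Q_1\subseteq\ldots$ are finite sets whose union is dense in $G$.

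\subsection{Submeasures defined from an ultrapower}
Fix a non-principal ultrafilter $\mathcal U$ on $\N$ and let $G^*=G^\N/\mathcal U$ be the ultrapower of the abstract group $G$, with $G$ embedded diagonally. The formula
$$
d([g_i],[h_i])=\lim_{\mathcal U}d(g_i,h_i)
$$
defines a left-invariant pseudometric on $G^*$, and again $\norm p=d(p,1)$. We write $Z^*$ for the ultrapower of a subset $Z$ of $G$ or $G\times G$. For sequences in $G^*$, the notation $p_n\approx q_n$ means that $d(p_n,q_n)\to0$. This relation is preserved by left multiplication.

For $p\in G^*$ and $x\in G$, put
$$
\varphi_p(x)=\inf_{y\in G}d(px,y).
$$
Then $\varphi_p$ is $1$-Lipschitz and $\varphi_p(x)\leqslant d(px,x)$. Let $\Omega=G^\N$ and define
$$
J(p)=\{(x_n)\in\Omega\mid\varphi_p(x_n)\not\to0\},\qquad\mathcal J=\{J(p)\mid p\in G^*\}.
$$
So $(x_n)\notin J(p)$ if and only if $px_n\approx y_n$ for some $y_n\in G$.

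\begin{lemma}\label{union}
For any $p_1,\ldots,p_m\in G^*$, there is a $w\in G^*$ such that, for all $x\in G$,
$$
4^{-m}\max_i\varphi_{p_i}(x)\leqslant\varphi_w(x)\leqslant d(wx,x)\leqslant2\sum_i\varphi_{p_i}(x).
$$
In particular, $J(w)=\bigcup_iJ(p_i)$, and $wx_n\approx x_n$ whenever $(x_n)\notin J(w)$.
\end{lemma}

\begin{proof}
Fix a finite $A\subseteq G$ and $\eta>0$. Starting with $g_0=1$, we find $g_1,\ldots,g_m\in G$ such that, for $x\in A$,
\begin{equation}\label{finite union}
d(g_jx,A)\geqslant4^{-j}\max_{i\leqslant j}\varphi_{p_i}(x),\qquad d(g_jx,x)\leqslant2\sum_{i\leqslant j}\big(\varphi_{p_i}(x)+\eta\big).
\end{equation}
Suppose $g_{j-1}$ is given. For $x\in A$, pick $y_x\in G$ with $d(p_jx,y_x)<\varphi_{p_j}(x)+\eta$. Choose successively $v_l\in G$ such that, for $x\in A$ and $k<l$,
$$
d(v_lx,y_x)<\varphi_{p_j}(x)+\eta,\qquad d(v_lx,v_kx)\geqslant\tfrac12\varphi_{p_j}(x).
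$$
At each stage, $\mathcal U$-almost every term of a sequence representing $p_j$ will do.

Consider the triples $\big(x,\,g_{j-1}\inv A,\,4^{-j}\max_{i\leqslant j}\varphi_{p_i}(x)\big)$ for $x\in A$. Such a triple satisfies (ii) of Lemma \ref{ramsey} if the maximum is attained at $i=j$, and (i) otherwise. So there are $k<l$ for which $g_j=g_{j-1}v_k\inv v_l$ satisfies the first inequality in (\ref{finite union}). The second follows from $d(g_jx,x)\leqslant d(g_{j-1}x,x)+d(v_lx,v_kx)$.

Let $w_n$ be the element $g_m$ obtained for $A=Q_n$ and $\eta=2^{-n}$, and put $w=[w_n]$. The required inequalities hold on $\bigcup_nQ_n$, and so on $G$ by continuity.
\end{proof}

For $y\in G$ and $S\subseteq\Omega$, define
$$
\mu_y(S)=\inf\Big\{\sum_{i=1}^m\varphi_{p_i}(y)\;\Big|\;m\in\N,\ p_i\in G^*,\ S\subseteq\bigcup_{i=1}^mJ(p_i)\Big\}\in[0,\infty].
$$
Each $\mu_y$ is monotone and finitely subadditive. Let $G$ act on $\Omega$ by left multiplication. Since $\varphi_{py}(x)=\varphi_p(yx)$, we have $J(py)=y\inv J(p)$. Hence $\mathcal J$ is $G$-invariant and
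\begin{equation}\label{equivariance}
\mu_y(S)=\mu_1(y\inv S).
\end{equation}

\subsection{Consequences of Roelcke precompactness}
In the next three lemmas, $G$ is Roelcke precompact. By \cite[Proposition 1.20 (2)]{rosendal}, for every open $V\ni1$, the square $G\times G$ is then a finite union of sets of the form
\begin{equation}\label{pairs}
Z=\{(ufv,\,uf'v')\mid u,v,v'\in V\},\qquad f,f'\in G.
\end{equation}

\begin{lemma}\label{totally bounded}
For every $\sigma>0$ there is an $N$ such that, for any $y\in G$ and $S_1,\ldots,S_N\in\mathcal J$, there are $i\neq j$ with $\mu_y(S_i\triangle S_j)\leqslant\sigma$.
\end{lemma}

\begin{proof}
By (\ref{equivariance}), it suffices to show that $\mathcal J$ is totally bounded for the distance $\mu_1(S\triangle S')$. So let $\alpha>0$ and an infinite sequence $S_i=J(w_i)$ be given. We shall find two terms at distance at most $16\alpha$.

By Lemma \ref{union}, we may assume that $w_ix_n\approx x_n$ whenever $(x_n)\notin S_i$. The functions $(x,y)\mapsto d(w_ix,y)$ on $G\times G$ are bounded by $1$ and $1$-Lipschitz in each variable. Passing to a subsequence, we may assume that they converge pointwise.

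Take $V=B(\alpha)$ and find a set $Z$ as in (\ref{pairs}) such that $(w_i,w_{i+1})\in Z^*$ for infinitely many $i$. For each such $i$, choose $(g_i,h_i)\in Z$ with
$$
|d(g_ix,y)-d(w_ix,y)|<2^{-i},\qquad|d(h_ix,y)-d(w_{i+1}x,y)|<2^{-i}
$$
for $x,y\in Q_i$. Listed by increasing $i$, these pairs represent some $(p,q)\in Z^*$ with
\begin{equation}\label{same}
d(px,y)=d(qx,y)\qquad\text{for all }x,y\in G.
\end{equation}
Fix one $i$ with $(w_i,w_{i+1})\in Z^*$. Then there are $u,v,v'\in G^*$ of norm at most $2\alpha$ such that
$$
w_i=upv,\qquad w_{i+1}=uqv'.
$$

Suppose that $(x_n)\in\Omega$ lies outside $S_i\cup J(u\inv)\cup J(v)\cup J({v'}\inv v)$. Choose $y_n,z_n,s_n\in G$ with
$$
u\inv x_n\approx y_n,\qquad vx_n\approx z_n,\qquad{v'}\inv vx_n\approx s_n.
$$
Then $pz_n\approx pvx_n=u\inv w_ix_n\approx u\inv x_n\approx y_n$. By (\ref{same}), also $qz_n\approx y_n$, and so
$$
w_{i+1}s_n\approx uqvx_n\approx uqz_n\approx uy_n\approx x_n.
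$$
As $x_n\in G$, this shows that $(s_n)\notin S_{i+1}$. It follows that $s_n\approx w_{i+1}s_n\approx x_n$, and hence $(x_n)\notin S_{i+1}$. We conclude that
$$
\mu_1(S_{i+1}\setminus S_i)\leqslant\norm{u\inv}+\norm v+\norm{{v'}\inv v}\leqslant8\alpha.
$$
By symmetry, the same bound holds for $S_i\setminus S_{i+1}$.
\end{proof}

It follows that a long union can be shortened by any prescribed factor at a small cost.

\begin{lemma}\label{shorten}
For all $\eps>0$ and $r\geqslant1$, there is a $k\geqslant1$ such that, for any $y\in G$ and $S_1,\ldots,S_{rk}\in\mathcal J$, some set $I$ of at most $k$ indices satisfies
$$
\mu_y\Big(\bigcup_{l=1}^{rk}S_l\setminus\bigcup_{l\in I}S_l\Big)\leqslant\eps.
$$
\end{lemma}

\begin{proof}
Choose $m\geqslant1$ with $(4/5)^mr\leqslant1$. Let $N\geqslant2$ be given by Lemma \ref{totally bounded} for $\sigma=\eps/m$, and put $k=5\cdot2^N$.

Consider a set of $n>k$ indices. It contains $2^N$ disjoint blocks of size $\lfloor n/2^N\rfloor\geqslant\frac45n/2^N$, which we label by the sequences $s\in\{0,1\}^N$. Let $I_i$ be the union of the blocks with $s_i=1$. Then $|I_j\setminus I_i|\geqslant n/5$ for $i\neq j$. The sets $\bigcup_{l\in I_i}S_l$ belong to $\mathcal J$ by Lemma \ref{union}, so there are $i\neq j$ with
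$$
\mu_y\Big(\bigcup_{l\in I_j}S_l\setminus\bigcup_{l\in I_i}S_l\Big)\leqslant\eps/m.
$$
Discard the indices in $I_j\setminus I_i$. At most $4n/5$ indices remain, and the union has lost a set of submeasure at most $\eps/m$. Starting from $rk$ indices, we are done after at most $m$ such steps.
\end{proof}

Let $\widehat G$ be the completion of $(G,d)$. We recall that multiplication extends to a jointly continuous associative operation on $\widehat G$, for which left multiplications are isometric embeddings and right multiplications are uniformly continuous (see \cite{RD,BT}). This follows from the estimate
$$
d(ab,a'b')\leqslant d(b,g)+\norm{g\inv(a\inv a')g}+d(g,b'),\qquad a,a',b,b',g\in G.
$$

\begin{lemma}\label{branches}
If $G$ is not compact, there are $\xi_0,\xi_1\in\widehat G$ with $d(\xi_0\widehat G,\xi_1\widehat G)>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{SU} and (\ref{dictionary}), there are $\delta>0$ and $g_n\in G$ with $d(g_nQ_n,Q_n)\geqslant\delta$. By Roelcke precompactness, we may pass to a subsequence such that $g_{n+1}=u_ng_nv_n$ with $u_n,v_n\in B(2^{-n})$. Put $a_0=1$, $a_{n+1}=a_nu_n\inv$ and $b_n=a_ng_n$. Then $b_{n+1}=b_nv_n$, so $(a_n)$ and $(b_n)$ are $d$-Cauchy. Their limits $\xi_0$ and $\xi_1$ satisfy
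$$
d(\xi_1x,\xi_0y)=\lim_nd(g_nx,y)\geqslant\delta
$$
for $x,y\in\bigcup_nQ_n$, and the bound extends to all $x,y\in\widehat G$ by density.
\end{proof}

\subsection{Feeble local compactness}

\begin{proof}[Proof of Theorem \ref{compact}]
Compact groups clearly have both properties. Assume towards a contradiction that $G$ has both and is not compact. Choose $\eps>0$ such that $B(5\eps)$ witnesses feeble local compactness, and take $\xi_0,\xi_1$ as in Lemma \ref{branches}. Put
\begin{align*}
\Xi&=\{\xi\in G\mid d(\xi,\{\xi_0,\xi_1\})<\eps/3\},\\
V&=\{v\in G\mid d(v\xi_i,\xi_i)<\eps/3\text{ for }i=0,1\}.
\end{align*}
Then $V$ is an open neighbourhood of $1$, and $d(v\xi,\xi)<\eps$ for $v\in V$ and $\xi\in\Xi$. Fix finite sets $F,T\subseteq G$ with $B(5\eps)\subseteq FVT\inv$.

\begin{claim}\label{contract}
If $y\in G$ and $\mu_y(S)\leqslant2\eps$, then $S\neq\Omega$, and there is a $t\in T$ such that $\mu_{yt\xi}(S)\leqslant\eps$ for all $\xi\in\Xi$.
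\end{claim}

By (\ref{equivariance}), we may assume that $y=1$. Lemma \ref{union} gives $w\in G^*$ with $S\subseteq J(w)$ and $\norm w<5\eps$, so $w\in B(5\eps)^*$. For each $n$, finitely many two-sided translates of $B(2^{-n})$ cover $B(5\eps)$. Hence there are $x_n\in G$ with $\varphi_w(x_n)\leqslant2^{-n}$, and $(x_n)\notin S$. Moreover, $w=fvt\inv$ for some $f\in F$, $t\in T$ and $v\in V^*$. For $\xi\in\Xi$, we get
$$
\mu_{t\xi}(S)\leqslant\varphi_w(t\xi)\leqslant d(fv\xi,f\xi)\leqslant\eps,
$$
which proves the claim.

Let $k$ be given by Lemma \ref{shorten} for $\eps$ and $r=|T|$. Call a subset of $\Omega$ \emph{thin} if it is a union of at most $k$ sets $J(p)$ with $\norm p\leqslant\eps/k$, and set
$$
Y=\{y\in G\mid\mu_y(S)\leqslant\eps\text{ for every thin }S\}.
$$
Since $\varphi_p(1)\leqslant\norm p$, we have $1\in Y$.

\begin{claim}\label{iterate}
For every $y\in Y$, there is a $t\in T$ with $yt\,\Xi\subseteq Y$.
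\end{claim}

If not, then for each $t\in T$ there are $\zeta_t\in\Xi$ and a thin set $S_t$ with $\mu_{yt\zeta_t}(S_t)>\eps$. By the choice of $k$, the set $S=\bigcup_{t\in T}S_t$ is the union of a thin set and a set of $\mu_y$-submeasure at most $\eps$. As $y\in Y$, we have $\mu_y(S)\leqslant2\eps$. So Claim \ref{contract} provides a $t\in T$ with $\mu_{yt\zeta_t}(S)\leqslant\eps$. This is impossible since $S_t\subseteq S$, and the claim follows.

Let $\overline Y$ be the closure of $Y$ in $\widehat G$. Since $T$ is finite and multiplication is continuous, Claim \ref{iterate} implies that each $y\in\overline Y$ has some $t\in T$ for which both $yt\xi_0$ and $yt\xi_1$ lie in $\overline Y$. The sets $yt\xi_0\widehat G$ and $yt\xi_1\widehat G$ are at distance $2\gamma=d(\xi_0\widehat G,\xi_1\widehat G)>0$, so any given point is at distance at least $\gamma$ from one of them. Thus, for a dense sequence $(z_n)$ in $G$, we can start from $y_0=1$ and choose $y_n\in\overline Y$ with
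$$
y_{n+1}\widehat G\subseteq y_n\widehat G,\qquad d(y_{n+1}\widehat G,z_n)\geqslant\gamma.
$$
Pick $y_n'\in Y$ with $d(y_n',y_n)\to0$, and let $q=[y_n']\in G^*$. Right multiplication by any $x\in G$ is uniformly continuous, so $d(qx,z_m)\geqslant\gamma$ for all $m$. In other words,
\begin{equation}\label{far}
\varphi_q(x)\geqslant\gamma\qquad\text{for all }x\in G.
\end{equation}

Let $W=B(\eps/(2k))$. By Roelcke precompactness, $\mathcal U$-almost all $y_n'$ lie in a single set $WfW$. If $y\in Y$ is one of these, then $q=uyv\inv$ for some $u,v\in G^*$ with $\norm u,\norm v\leqslant\eps/k$. We have
$$
\Omega=J(u)\cup J(vy\inv).
$$
Indeed, for $(x_n)$ outside both sets, there would be $s_n,s_n'\in G$ with $vy\inv x_n\approx s_n$ and $ux_n\approx s_n'$. Then $qs_n\approx ux_n\approx s_n'$, contrary to (\ref{far}). Since $J(u)$ is thin and $y\in Y$, it follows that
$$
\mu_y(\Omega)\leqslant\eps+\varphi_{vy\inv}(y)\leqslant\eps+\norm v\leqslant2\eps.
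$$
This contradicts Claim \ref{contract}.
\end{proof}

\begin{exa}
Theorem \ref{compact} has no local analogue. Let $G$ be the group of permutations of $\Z$ that agree with a translation on some half-line $(-\infty,m]$. The pointwise stabilisers $U_m$ of these half-lines form a neighbourhood basis at $1$ for a group topology. It is Polish, since $U_0$ is an open copy of $S_\infty$ of countable index. The $U_m$ are all conjugate, so $G$ is feebly locally compact. It has a Roelcke precompact open subgroup, but is not locally compact.
\end{exa}

\subsection{Isometric actions}
We finish with the dynamical consequences. Following \cite{rosendal}, an isometric action on a metric space $X$ is \emph{strongly compacta moving} if there are $\eps_n>0$ such that, for any compact $C_n\subseteq X$, some $g$ has ${\rm dist}(gC_n,C_n)>\eps_n$ for all $n$. It is \emph{strongly point moving} if there are $\eps_n>0$ such that, for any $x_n,y_n\in X$, some $g$ has ${\rm dist}(gx_n,y_n)>\eps_n$ for all $n$.

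Using a construction of L. Nguyen Van Th\'e and V. Pestov \cite{pestov}, Rosendal \cite[Theorem 3.18]{rosendal} shows that a Polish group has a strongly compacta moving, continuous affine isometric action on a separable Banach space if and only if it satisfies (2) of Theorem \ref{two-sided}. Likewise \cite[Theorem 3.16]{rosendal}, it has a strongly point moving, continuous isometric action on a separable complete metric space if and only if some basis satisfies $G\neq\bigcup_nf_nV_nh_n$ for all $f_n,h_n\in G$. So Theorems \ref{two-sided} and \ref{single} identify both classes of groups.

\begin{cor}\label{actions}
Let $G$ be a Polish group.
\begin{enumerate}
\item $G$ has a strongly compacta moving, continuous affine isometric action on a separable Banach space if and only if it is strongly non-locally compact.
\item $G$ has a strongly point moving, continuous isometric action on a separable complete metric space if and only if, for every open $U\ni1$ and every $k$, there is an open $V\ni1$ such that $U\not\subseteq FVh$ whenever $|F|\leqslant k$ and $h\in G$.
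\end{enumerate}
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{compact}, $G$ is strongly non-locally compact. The two assertions now follow from Theorem \ref{two-sided} and Corollary \ref{actions} (1).
\end{proof}

\end{document}
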